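\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fin}{\mathcal{F}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\tp}{{\otimes}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}

\title{A Short Proof of the Resolution Theorem\\ for Uniformly Presented Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
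\maketitle

\begin{abstract}
A vector space defined by generators and relations whose indices range freely over a finite set is a functor of that set. Wiltshire-Gordon proved that over $\QQ$ every such functor has a finite resolution by Schur projectives and the cokernels $D_n$ of the Koszul complex, with precise bounds on the length and the degrees. We give a short, self-contained proof of this theorem, including the bounds. The point is that the kernel of a suitable cover is the direct sum of a functor of lower degree and some copies of two of the $D_n$. This follows from two sign cancellations, and no homological algebra is needed.
\end{abstract}

\section{Introduction}

\subsection{A first example}
Take symbols $x_{ab}$ for $a,b\in\{1,\ldots,n\}$. Kill the diagonal symbols, and require that the sum around a triangle be the same in both directions:
\begin{equation}\label{example}
V[n]=\langle x_{ab}\rangle \,\big/\, \langle\, x_{aa},\; t_{abc}\,\rangle,
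\qquad
t_{abc}=x_{ab}+x_{bc}+x_{ca}-x_{ba}-x_{cb}-x_{ac}.
\end{equation}
The relations are of two kinds. The $x_{aa}$ use fewer indices than the generators do. The $t_{abc}$ use more, but they are antisymmetric in their indices. The two kinds span independent subspaces, of dimensions $n$ and $\binom{n-1}{2}$, so that
\begin{equation}\label{exampledim}
\dim V[n]=n^2-n-\binom{n-1}{2}\qquad(n\geq 1).
\end{equation}
We will see that, once the generators are well chosen, the relations of any presentation like (\ref{example}) split in this way.

\subsection{The language of $\Fin$-representations}
Let $\Fin$ be the category of the sets $[n]=\{1,\ldots,n\}$, $n\geq 0$, and all functions between them. An \emph{$\Fin$-representation}, or just a \emph{representation}, is a functor from $\Fin$ to finite dimensional $\QQ$-vector spaces. Substitution of indices makes (\ref{example}) a representation. A representation \emph{has degree $k$} if it is generated by its values on $[0],\ldots,[k]$, and it is \emph{finitely generated} if it has degree $k$ for some $k$. The \emph{uniformly presented vector spaces} of \cite{WG} are, by definition, certain quotients of finite sums of representable functors, so they are finitely generated. We use nothing else about them.

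\subsection{Summary of results}
Let $V$ have degree $k$. We prove that:
\begin{itemize}
\item $V$ is the quotient of a Schur projective of degree $k$ by a subrepresentation $V'\oplus\DD$, where $V'$ has degree $k-1$ and $\DD$ is a direct sum of copies of $D_k$ and $D_{k+1}$;
\item repeating this step with $V'$ in place of $V$ resolves $V$ in $k$ steps (in one step if $k=0$).
\end{itemize}
The second statement is the main theorem of \cite{WG}. Its qualitative form is Theorem~\ref{mainA} below, and its full form is Theorem~\ref{mainB}. Apart from the definitions and Lemma~\ref{simple}, the entire proof is in Section~\ref{proofs}. The only outside result it uses is Maschke's theorem.

\section{Prior work}

\subsection{The original proof}
We keep the plan of \cite{WG}: choose a cover that is minimal in top degree, show that the high-degree generators of its kernel are alternating, and induct. Skeleta and minimal covers come from that paper, which adapts them from the theory of FI-modules \cite{CEF}. The signed sum in our Lemma~\ref{one} is a minor variant of the element $\mu$ in the Lower Squishing Lemma of \cite{WG}. The same kind of cancellation is written as a sign-reversing involution in \cite{WGzero}.

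The difference lies in how the plan is carried out. In \cite{WG}, the element $\mu$ is converted into a ``squisher'' by the Artin--Wedderburn theorem, and a second family of squishers handles higher degrees. A general theory carries squishers through subquotients, extensions, skeleta and zeroth homology. The copies of $D_n$ are then found by a count with Stirling numbers, embedded using $\mathrm{Ext}^1(D_n,D_n)=0$, and divided out. Finally, a resolution of the quotient is lifted by the horseshoe construction.

None of these steps occurs here. We apply the signed sum directly to the vectors of the kernel, where it treats all degrees $n\geq k$ at once. A single transposition (Lemma~\ref{two}) replaces both the second family of squishers and the count. And we show that the copies of $D_n$ split off, so there is nothing to lift.

\subsection{Simple objects}
The special role of the sign representation was found by Putcha \cite{Putcha} for the monoid of self-maps of $[n]$. Steinberg \cite{Steinberg} described the corresponding simple modules as exterior powers and computed the global dimension of the monoid algebra. The simple $\Fin$-representations are classified in \cite{Rains,WG}, and again by Powell \cite{Powell} and Li \cite{Li}. We do not need the classification. We need only the known fact that $D_n$ is simple, which we reprove.

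\subsection{Projective objects}
Powell \cite{Powell} and Li \cite{Li} determine the indecomposable projectives and deduce Morita equivalences. Ryba \cite{Ryba} uses Lie algebra cohomology to resolve the simple objects other than the $D_n$ by Schur projectives. These results give finer information than Theorem~\ref{mainB} about particular objects, and we use none of them. We know of no earlier proof of Theorem~\ref{mainB} other than the one in \cite{WG}.

\section{Summary of notation}
\begin{itemize}
\item Functions compose from right to left, unlike in \cite{WG}. For $f:[m]\to[n]$ and $v\in V[m]$, we write $fv\in V[n]$ for the image of $v$ under $V(f)$.
\item $\Sym_n$ is the symmetric group, and $\eps_n=\frac{1}{n!}\sum_{\sigma\in\Sym_n}\sgn(\sigma)\,\sigma$.
\item A vector $v\in V[n]$ is \emph{alternating} if $\sigma v=\sgn(\sigma)v$ for all $\sigma\in\Sym_n$. The alternating vectors form the subspace $\eps_nV[n]$. For $n\leq 1$ this is all of $V[n]$.
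\item $\tp^j$ is the representable functor: $\tp^j[n]$ has as a basis the functions $[j]\to[n]$.
\item $e_1,\ldots,e_m$ is the standard basis of $\QQ^m$, and $e_I$ is the wedge of the $e_i$ with $i\in I$, in increasing order.
\end{itemize}

\section{The representation theory of $\Fin$}

\subsection{Skeleta}
\begin{defn}
The \textbf{skeleton} $\sk_{<n}M$ of a representation $M$ is the subrepresentation generated by the spaces $M[j]$ with $j<n$. Its value on $[m]$ is written $\sk_{<n}M[m]$.
\end{defn}
Thus $\sk_{<n}M$ has degree $n-1$, and $M$ has degree $k$ exactly when $M=\sk_{<k+1}M$. Any map of representations carries $\sk_{<n}$ into $\sk_{<n}$.

\begin{obs}\label{span}
The space $\sk_{<n}M[m]$ is spanned by the vectors $xu$ with $j<n$, $u\in M[j]$ and $x:[j]\to[m]$. If $f:[n]\to[n]$ is not surjective, then it factors through a smaller set, so $fM[n]\subseteq\sk_{<n}M[n]$.
\end{obs}

\subsection{Schur projectives}
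\begin{defn}
For a finite dimensional $\Sym_j$-module $W$, let $\Sch W=\tp^j\otimes_{\QQ\Sym_j}W$. So $\Sch W[n]$ is spanned by symbols $x\otimes w$, with $x:[j]\to[n]$ and $w\in W$, subject to $x\sigma\otimes w=x\otimes\sigma w$, and $f(x\otimes w)=fx\otimes w$. A \textbf{Schur projective of degree $k$} is a direct sum $\Sch W_0\oplus\cdots\oplus\Sch W_k$, where each $W_j$ is a possibly zero $\Sym_j$-module.
\end{defn}
This is the left Kan extension that defines Schur projectives in \cite{WG}, written out. The representation $\Sch W$ is generated by $\id\otimes W\subseteq\Sch W[j]$. If $W$ is an $\Sym_j$-submodule of $V[j]$, then $x\otimes w\mapsto xw$ is a map $\Sch W\to V$.

\subsection{The representations $D_n$}
Taking $W$ to be the sign module of $\Sym_n$ gives the exterior power $\Lambda^n$, with $\Lambda^n[m]=\Lambda^n(\QQ^m)$. It is generated by the alternating vector $e_{[n]}\in\Lambda^n[n]$, and any alternating vector $v\in V[n]$ determines a map $\Lambda^n\to V$ with $e_{[n]}\mapsto v$.

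\begin{defn}
Let $D_n=\coker(d:\Lambda^{n+1}\to\Lambda^n)$, where $d$ is the \textbf{Koszul differential}
\[
d(e_{i_0}\wedge\cdots\wedge e_{i_n})=\sum_{r=0}^n(-1)^r\,e_{i_0}\wedge\cdots\wedge\widehat{e_{i_r}}\wedge\cdots\wedge e_{i_n}.
\]
\end{defn}
For example, $D_0$ is $\QQ$ on the empty set and zero elsewhere.

\begin{lem}\label{simple}
For $n\geq 1$ the representation $D_n$ is simple, and $\dim D_n[m]=\binom{m-1}{n-1}$ for $m\geq 1$.
\end{lem}
\begin{proof}
The class $g$ of $e_{[n]}$ generates $D_n$, and it is nonzero because $\Lambda^{n+1}[n]=0$. We have $D_n[m]=0$ for $m<n$, so let $m\geq n$. The relation $d(e_1\wedge e_I)=e_I-e_1\wedge d(e_I)$ shows that $D_n[m]$ is spanned by the classes $b_J$ of $e_1\wedge e_J$, where $J\subseteq\{2,\ldots,m\}$ and $|J|=n-1$. Let $p_J:[m]\to[n]$ send $J$ onto $\{2,\ldots,n\}$ in increasing order, and everything else to $1$. Then $p_Jb_J=g$, and $p_Jb_{J'}=0$ for $J'\neq J$. So the $b_J$ form a basis, and every nonzero vector is sent by some $p_J$ to a nonzero multiple of $g$.
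\end{proof}

\section{Results}
All three statements in this section are due to Wiltshire-Gordon \cite{WG}. The first is the qualitative form of the main theorem.

\begin{thm}[Version A]\label{mainA}
If $V$ is finitely generated, and in particular if $V$ is a uniformly presented vector space, then $V$ has a finite left resolution whose terms are finite direct sums of Schur projectives and representations $D_n$.
\end{thm}

\begin{cor}
If $V$ is finitely generated, then $\dim V[m]$ is a polynomial in $m$ for $m\geq 1$.
\end{cor}
\begin{proof}
It is enough to check the terms of the resolution. For $D_0$ this is clear, and for the other $D_n$ it is Lemma~\ref{simple}. For an $\Sym_j$-module $W$ with character $\chi$, we have $\dim\Sch W[m]=\frac1{j!}\sum_{\sigma}\chi(\sigma)m^{c(\sigma)}$, where $c(\sigma)$ is the number of cycles of $\sigma$.
\end{proof}

The next result is not needed for the main theorem, but it comes out of the same lemmas.

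\begin{thm}\label{length}
A finitely generated representation has finite length.
\end{thm}

\section{General theory and proofs}\label{proofs}

\subsection{Two cancellations}
The effect of a function on a vector $xu$ depends only on its restriction to the image of $x$. We use this twice: first when $x$ misses two points, and then when it misses one.

\begin{lem}[Two missing points]\label{two}
Let $M$ be a representation and $n\geq 0$.
\begin{enumerate}
\item[(a)] For $m>n$, the only alternating vector in $\sk_{<n}M[m]$ is zero.
\item[(b)] A nonzero alternating vector in $\sk_{<n}M[n]$ generates a simple subrepresentation isomorphic to $D_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $xu$ be one of the spanning vectors of Observation~\ref{span}. The function $x$ misses at least two points of $[m]$, and the transposition $\tau$ of two such points fixes $xu$. Hence $\eps_mxu=\eps_m\tau xu=-\eps_mxu$, so $\eps_m xu=0$.

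(b) Here $n\geq 1$, since $\sk_{<0}M=0$. The vector determines a nonzero map $\varphi:\Lambda^n\to\sk_{<n}M$. The composite $\varphi d$ sends the generator of $\Lambda^{n+1}$ to an alternating vector of $\sk_{<n}M[n+1]$, so $\varphi d=0$ by (a). Thus $\varphi$ factors through $D_n$, which is simple by Lemma~\ref{simple}.
\end{proof}

\begin{lem}[One missing point]\label{one}
If $K\subseteq M$ is a subrepresentation with $K[n]\subseteq\sk_{<n}M[n]$, then
\[
K[n]=\sk_{<n}K[n]+\eps_nK[n].
\]
\end{lem}
\begin{proof}
If $n\leq 1$ then $\eps_n=1$, so assume $n\geq 2$. For $S\subseteq[n]$, define $f_S:[n]\to[n]$ by
\[
f_S(i)=\begin{cases} i&\text{if } i\notin S,\\ 2&\text{if } i\in S \text{ and } i=1,\\ 1&\text{if } i\in S\text{ and } i\neq 1.\end{cases}
\]
If $x:[j]\to[n]$ misses the point $i$, then adding $i$ to $S$ or removing it does not change $f_Sx$. So the terms of $\sum_S(-1)^{|S|}f_Sx$ cancel in pairs. By Observation~\ref{span} and the hypothesis,
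\begin{equation}\label{cancel}
\sum_{S\subseteq[n]}(-1)^{|S|}f_Sv=0\qquad\text{for all } v\in K[n].
\end{equation}
Now $f_\emptyset$ is the identity and $f_{\{1,2\}}$ is the transposition $(1\,2)$. No other $f_S$ is surjective: $f_S$ misses every $i\geq 3$ that lies in $S$, while $f_{\{1\}}$ misses $1$ and $f_{\{2\}}$ misses $2$. So all other terms of (\ref{cancel}) lie in $\sk_{<n}K[n]$, and $(1\,2)$ acts as $-1$ on the $\Sym_n$-module $K[n]/\sk_{<n}K[n]$. Every transposition is conjugate to $(1\,2)$ and hence also acts as $-1$. Therefore $\eps_n$ acts on this quotient as the identity.
\end{proof}

\subsection{Splitting a subrepresentation}
\begin{prop}\label{split}
Let $M$ have degree $k$, and let $K\subseteq M$ be a subrepresentation with $K[k]\subseteq\sk_{<k}M[k]$. Then
\[
K=\sk_{<k}K\oplus\DD,
\]
where $\DD$ is a finite direct sum of copies of $D_k$ and $D_{k+1}$.
\end{prop}
\begin{proof}
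We have $K[n]\subseteq\sk_{<n}M[n]$ for every $n\geq k$: by hypothesis when $n=k$, and because $\sk_{<n}M=M$ when $n>k$. By Lemma~\ref{one} and induction on $n$, the representation $K$ is generated by $\sk_{<k}K$ and the spaces $\eps_nK[n]$ with $n\geq k$.

For $n\geq k+2$ these spaces vanish, by Lemma~\ref{two}(a) applied to $M=\sk_{<k+1}M$. Choose bases of the remaining two. By Lemma~\ref{two}(b), we get
\[
K=\sk_{<k}K+L_1+\cdots+L_r,
\]
where each $L_i$ is simple and isomorphic to $D_k$ or $D_{k+1}$. Being simple, $L_i$ either lies in the sum of the preceding terms or meets that sum in zero. Discard those of the first kind. What remains is a direct sum.
\end{proof}

\subsection{Choosing a cover}
\begin{lem}\label{cover}
If $V$ has degree $k\geq 0$, there is a surjection $\PP\to V$ from a Schur projective of degree $k$ whose kernel $K$ satisfies $K[k]\subseteq\sk_{<k}\PP[k]$ and $K[0]=0$.
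\end{lem}
\begin{proof}
By Maschke's theorem, $V[k]=\sk_{<k}V[k]\oplus W$ for some $\Sym_k$-submodule $W$. Take
\[
\PP=\Sch(V[0])\oplus\cdots\oplus\Sch(V[k-1])\oplus\Sch W\longrightarrow V,\qquad x\otimes u\longmapsto xu.
\]
The image contains $\sk_{<k}V$ and $W$, hence $V[0],\ldots,V[k]$, so the map is onto. On the empty set it is the identity of $V[0]$, so $K[0]=0$.

The first $k$ summands of $\PP$ lie in $\sk_{<k}\PP$. In the last summand, a symbol $x\otimes w$ with $x:[k]\to[k]$ equals $\id\otimes xw$ if $x$ is bijective, and lies in $\sk_{<k}\PP[k]$ otherwise. So every vector of $\PP[k]$ has the form $p+\id\otimes w$ with $p\in\sk_{<k}\PP[k]$ and $w\in W$. If this vector maps to zero, then $w\in W\cap\sk_{<k}V[k]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{length} on finite length}
\begin{proof}
Let $V$ have degree $k$ and let $K\subseteq V$. Lemmas~\ref{two}(a) and~\ref{one} give $K[n]=\sk_{<n}K[n]$ for $n\geq k+2$. So $K$ is determined by the subspaces $K[j]\subseteq V[j]$ with $j\leq k+1$, and the length of $V$ is at most $\sum_{j\leq k+1}\dim V[j]$.
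\end{proof}

\subsection{The main theorem: full statement}
\begin{thm}[Version B]\label{mainB}
Let $V$ be an $\Fin$-representation of degree $k\geq 0$, and put $\ell=\max(k,1)$. There is an exact sequence
\[
0\longrightarrow\PP_\ell\oplus\DD_\ell\longrightarrow\cdots\longrightarrow\PP_1\oplus\DD_1\longrightarrow\PP_0\longrightarrow V\longrightarrow 0
\]
in which $\PP_i$ is a Schur projective of degree $k-i$, and $\DD_i$ is a finite direct sum of copies of $D_{k-i+1}$ and $D_{k-i+2}$. One may take $\PP_\ell=0$.
\end{thm}

\begin{rmk}
For $k\geq 1$ this is Version B of the main theorem of \cite{WG}, with the small addition that $\PP_k=0$. The statement there has $\ell=k$ throughout, and for $k=0$ that needs the correction made here. Indeed, $D_0$ has degree $0$, but it is not a Schur projective of degree $0$, since those are constant functors. Its resolution is $0\to D_1\to\Lambda^0\to D_0\to 0$.
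\end{rmk}

\subsection{The main theorem: proof}
\begin{proof}[Proof of Theorems \ref{mainA} and \ref{mainB}]
We prove Theorem~\ref{mainB}, which contains Theorem~\ref{mainA}, by induction on $k$. Let $\PP_0\to V$ be the cover from Lemma~\ref{cover}, let $K$ be its kernel, and put $V'=\sk_{<k}K$. Proposition~\ref{split}, with $M=\PP_0$, gives an exact sequence
\begin{equation}\label{step}
0\longrightarrow V'\oplus\DD_1\longrightarrow\PP_0\longrightarrow V\longrightarrow 0,
\end{equation}
where $\DD_1$ is a finite direct sum of copies of $D_k$ and $D_{k+1}$.

If $k\leq 1$, then $V'=0$ because $K[0]=0$, and (\ref{step}) is the required resolution. If $k\geq 2$, then $V'$ has degree $k-1\geq 1$, so by induction it has a resolution of length $k-1$ as in the theorem. Raising the subscripts by one, write it as
\[
0\longrightarrow\PP_k\oplus\DD_k\longrightarrow\cdots\longrightarrow\PP_2\oplus\DD_2\longrightarrow\PP_1\longrightarrow V'\longrightarrow 0.
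\]
Since $(k-1)-(i-1)=k-i$, each $\PP_i$ and $\DD_i$ here has the required form, and $\PP_k=0$. Add the identity map of $\DD_1$ to the arrow $\PP_1\to V'$. This gives a resolution of $V'\oplus\DD_1$, and splicing it with (\ref{step}) gives the resolution of $V$.
\end{proof}

\section{Resolving the example from the introduction}
Let $V$ be the representation (\ref{example}), which has degree $2$. We have $V[0]=V[1]=0$, and $V[2]$ is the regular representation of $\Sym_2$, with basis $x_{12},x_{21}$. So the cover of Lemma~\ref{cover} is $\tp^2$, the span of the symbols $x_{ab}$, and its kernel $K$ is the span of the relations. The proof of Proposition~\ref{split} now runs as follows.
\begin{itemize}
\item The skeleton $\sk_{<2}K$ is the span of the $x_{aa}$, a copy of $\tp^1$.
\item The space $\eps_2K[2]$ is spanned by $x_{11}-x_{22}$. The copy of $D_2$ it generates lies in $\sk_{<2}K$, so it is discarded.
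\item The space $\eps_3K[3]$ is spanned by $t_{123}$. The copy of $D_3$ it generates does not lie in $\sk_{<2}K$, so it is kept.
\end{itemize}
Since $\tp^1$ is already a Schur projective, the resolution is
\[
0\longrightarrow\tp^1\oplus D_3\longrightarrow\tp^2\longrightarrow V\longrightarrow 0,
\]
and taking dimensions gives (\ref{exampledim}). If the relations $x_{aa}$ are weakened to $x_{aa}-x_{bb}$, then $\sk_{<2}K=0$ and $K\cong D_2\oplus D_3$. So both kinds of summand in Proposition~\ref{split} do occur.

\end{document}
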